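\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, fullpage, enumitem, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\def\B{{\mathcal{B}}}
\def\C{{\mathbb{C}}}
\def\E{{\mathcal{E}}}
\def\F{{\mathcal{F}}}
\def\G{{\overline{G}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\newcommand{\dr}{\dim_{\mathrm{Rok}}}
\newcommand{\drc}{\dim_{\mathrm{Rok}}^{c}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\scd}{scd}

\begin{document}
\title{Values of Rokhlin Dimension without Commuting Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
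We prove that an automorphism of a C*-algebra with finite Rokhlin dimension has Rokhlin dimension at most two with commuting towers. Thus the two versions of the dimension are finite simultaneously, and each takes only the values $0,1,2$ and $+\infty$. More generally, they are finite simultaneously for actions of a poly-$\Z$ group of Hirsch length $h\geq 1$, and their values are exactly $0,1,\ldots,h+1$ and $+\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Hirshberg, Winter and Zacharias \cite{HWZ} defined the Rokhlin dimension of an automorphism by counting the towers of positive elements needed to partition the unit. Szab\'o, Wu and Zacharias \cite{SWZ} extended the definition to residually finite groups. One obtains $\drc$ if distinct towers are required to commute, and $\dr$ if they are not. The second is easier to estimate, while the first is the one assumed in the theorems on absorption of strongly self-absorbing C*-algebras.

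The problem of comparing the two was raised already in \cite[Section 2]{HWZ}. For finite groups they are far apart: an outer action of $\Z/2\Z$ on $\mathcal{O}_\infty$ has $\dr=1$ by \cite{BEMSW} and $\drc=+\infty$ by \cite{HP}. For strongly outer automorphisms of simple, nuclear, $\mathcal{Z}$-stable algebras with suitable trace spaces, the bound $\drc\leq 2$ was obtained by Szab\'o \cite[Theorem 2.14]{Sza} and Wouters \cite[Theorem C]{Wou}; see \cite{GHV} for related bounds on $\dr$.

Recently, Vaidyanathan \cite{Vai} used obstruction theory to show that $\drc(\alpha)\in\{0,1,2,+\infty\}$ for every automorphism $\alpha$ of every C*-algebra. That argument takes place on the spectrum of the algebra generated by the towers, so it gives no information when the towers do not commute. Our first result removes this hypothesis and keeps the full conclusion.

\begin{mainthm}\label{thm_main}
Let $A$ be any C*-algebra and let $\alpha\in\Aut(A)$. If $\dr(\alpha)<\infty$, then $\drc(\alpha)\leq 2$. The pairs $(\dr(\alpha),\drc(\alpha))$ that occur are exactly
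\[
(0,0),\quad (1,1),\quad (1,2),\quad (2,2),\quad (+\infty,+\infty).
\]
\end{mainthm}

Examples realizing the five pairs are given in \cite{Vai}; what is new is that there are no others. The result extends to poly-$\Z$ groups, that is, groups built from the trivial group by finitely many extensions with quotient $\Z$. The number of extensions is the Hirsch length. These groups include $\Z^h$ and all finitely generated torsion-free nilpotent groups. For them we also show that the upper bound of \cite{Vai} is attained.

\begin{mainthm}\label{thm_poly}
Let $G$ be a poly-$\Z$ group of Hirsch length $h\geq 1$.
\begin{enumerate}
\item If $\alpha$ is an action of $G$ on a C*-algebra and $\dr(\alpha)<\infty$, then $\drc(\alpha)\leq h+1$.
\item For each $d\in\{0,1,\ldots,h+1,+\infty\}$, there is an action $\alpha$ of $G$ on a commutative C*-algebra with $\dr(\alpha)=\drc(\alpha)=d$.
\end{enumerate}
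\end{mainthm}

The theorem of \cite{Vai} applies to further groups, such as free groups. We do not know whether $\dr$ is bounded, when finite, for those.

The proof works in a tensor power of the universal algebra of $d+1$ towers of a large height $P$. We first cut the towers down until they almost commute. The part of the unit that is lost is controlled by only $O(\log^2P)$ square-zero elements. Using $P^{o(1)}$ tensor factors, we move this remainder into one level of a new tower, where it can be absorbed. Because $P^{o(1)}$ is small compared with the height, all the towers used along the way can be merged into a bounded number.

Several ideas come from earlier work. Square-zero elements are used to measure the absence of characters in \cite{RR,KR}. The principle that noncommutativity produces regularity in tensor powers goes back to Dadarlat and Toms \cite{DT}, and the recent preprint \cite{OAI} shows that the infinite minimal tensor power of a separable unital C*-algebra without characters is $\mathcal{Z}$-stable. We do not use those results, since our algebras have characters and we need bounds on the number of factors. Lemma \ref{lem_cut} is a quantitative form of the usual construction of quasicentral approximate units. The stopping time in Lemma \ref{lem_merge} is taken from Lindenstrauss \cite{Lin}. Absorbing a remainder by perturbing a cyclic shift is Kishimoto's method \cite{Kis}. The passage to poly-$\Z$ groups uses the decay factors of \cite{HWZ} and an induction over extensions as in \cite{Sza}.

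\subsection{Notational Conventions}
We write $|x|^2=x^*x$, and use the inequality $|\sum_{i=1}^nx_i|^2\leq n\sum_{i=1}^n|x_i|^2$ without comment. Tensor products are maximal, and $x^{(i)}$ is the copy of $x$ in the $i$th factor of a tensor power. For $j\in\Z$, we put $\rho_j(s)=\max(0,1-|s-j|)$. Thus $\sum_j\rho_j=1$, and $\rho_j\rho_k=0$ when $|j-k|\geq2$.

\section{Preliminaries}

\subsection{Rokhlin Dimension}
Let $\alpha$ be an action of a finitely generated, residually finite group $G$ on $A$, and put $A_\infty=\ell^\infty(A)/c_0(A)$. For a separable invariant subalgebra $D\subset A$, the algebra
\[
F(D,A)=(A_\infty\cap D')/\mathrm{Ann}(D,A_\infty)
\]
is unital. It carries an induced action, which we also denote by $\alpha$.

\begin{defn}[\cite{SWZ}]\label{defn_rok}
Let $X$ be a finite $G$-set. An \emph{$X$-partition with $d+1$ towers} in a unital $G$-algebra is a family of positive elements $f_{l,x}$, for $0\leq l\leq d$ and $x\in X$, with
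\[
f_{l,x}f_{l,y}=0\ \ (x\neq y),\qquad g\cdot f_{l,x}=f_{l,gx},\qquad \sum_{l,x}f_{l,x}=1.
\]
It is \emph{commuting} if all its elements commute. For $H<G$ of finite index, $\dr(\alpha,H)$ is the least $d$ such that every $F(D,A)$ contains a $G/H$-partition with $d+1$ towers. The supremum over $H$ is $\dr(\alpha)$. Using commuting partitions gives $\drc(\alpha,H)$ and $\drc(\alpha)$.
\end{defn}

The suprema may be taken over any cofinal family of subgroups of finite index. We use two standard facts about sequence algebras, each valid with and without commutation.
\begin{enumerate}[label=(R\arabic*)]
\item If the relations of a partition can be satisfied by positive contractions in $F(D,A)$ up to arbitrarily small errors, with equivariance tested on a finite generating set, then they can be satisfied exactly. This is the diagonal sequence argument.
\item Let $G_1<G$ and let $X$ be a finite $G_1$-set. If every $F(D,A)$ contains an $X$-partition with $d+1$ towers, then such a partition can be chosen to commute with any given separable subset of $F(D,A)$. Indeed, one enlarges $D$ to contain the entries of representing sequences for a countable dense part of that subset, and reindexes a partition for the enlarged algebra.
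\end{enumerate}

Below, $\G$ is the profinite completion of $G$, and $\scd$ is strict cohomological dimension.

\begin{theorem}[{\cite[Theorem 1]{Vai}}]\label{thm_vai}
Let $G$ be non-trivial, finitely generated and residually finite. If $\drc(\alpha)<\infty$, then $\drc(\alpha)\leq\scd(\G)$.
\end{theorem}

If $G$ is poly-$\Z$ of Hirsch length $h$, then $\G$ is an iterated extension of $h$ copies of $\overline{\Z}$. Cohomological dimension is subadditive in extensions, $\mathrm{cd}(\overline{\Z})=1$, and $\scd\leq\mathrm{cd}+1$ (see \cite[Chapter 7]{RZ}). Hence $\scd(\G)\leq h+1$.

\subsection{Cuntz Comparison and Square-Zero Elements}
We write $a\precsim b$ for Cuntz subequivalence over a unital C*-algebra $B$, and $k\cdot b$ for the direct sum of $k$ copies of $b$. Recall that $|x|^2\sim|x^*|^2$, that $a\precsim b$ for positive $a\in\overline{bBb}$, and that $\precsim$ is compatible with tensor products. We also need the following (see \cite[Section 2]{Ror}).
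\begin{enumerate}[label=(C\arabic*)]
\item If $a=a^*\leq\sum_ib_i$ with $b_i\geq0$, then $a_+\precsim\bigoplus_ib_i$.
\item If $a\precsim\bigoplus_ib_i$ and $\epsilon>0$, then there are $\delta>0$ and $r_i\in(b_i-\delta)_+^{1/2}B$ such that $(a-\epsilon)_+=\sum_i|r_i|^2$.
\end{enumerate}

\begin{lemma}\label{lem_dyadic}
There is an absolute constant $C_0\geq1$ with the following property. Let $t,y\in B$ with $t=t^*$, and put
\[
y^\flat=\sum_{|j-k|<8}\rho_j(t)\,y\,\rho_k(t).
\]
Then $\|[t,y^\flat]\|\leq C_0\|y\|$ and $\|e^ty^\flat e^{-t}\|\leq C_0\|y\|$. Moreover, each of $y-y^\flat$ and $[t,y-y^\flat]$ is a sum of at most $C_0\log(2+\|t\|)$ square-zero elements.
\end{lemma}
\begin{proof}
A single term of $y^\flat$ satisfies the two estimates with the constants $9$ and $e^9$. Sort the terms into $30$ classes according to $j-k$ and the parity of $k$. Terms in one class have orthogonal ranges and orthogonal supports, so the estimates follow.

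For $\ell=4,8,16,\ldots$ and $r\in\Z/8\Z$, consider the pairs $(j,k)$ with $2\ell\leq|j-k|<4\ell$ and $\lfloor k/\ell\rfloor\equiv r$. These classes partition the remaining pairs, and $O(\log(2+\|t\|))$ of them contribute. If $(j,k)$ and $(j',k')$ lie in one class, then $|k-k'|<\ell$ or $|k-k'|>7\ell$. In both cases $|k-j'|>\ell$, so the sum over a class has square zero. Finally, $[t,y-y^\flat]=[t,y]-[t,y]^\flat$.
\end{proof}

\subsection{Almost Commuting Elements}\label{sec_almost}
Many of our objects depend on an integer $P\to\infty$, which is suppressed from the notation. Assertions about them are made for large $P$, uniformly in all other indices. A quantity is
\begin{itemize}
\item \emph{logarithmic} if it is $O((\log P)^j)$ for some $j$;
\item \emph{subpolynomial} if it is $O(P^\epsilon)$ for all $\epsilon>0$;
\item \emph{tame} if it is $O(P^j)$ for some $j$;
\item \emph{negligible} if it is $O(P^{-j})$ for all $j$.
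\end{itemize}
We write $x\approx y$ if $\|x-y\|$ is negligible. A function is \emph{tame} if its supremum norm and its Lipschitz constant are tame.

\begin{lemma}\label{lem_calculus}
Let $x=(x_1,\ldots,x_M)$ and $x'=(x'_1,\ldots,x'_M)$ be tuples of self-adjoint operators on two Hilbert spaces, with $M$ and all norms tame.
\begin{enumerate}
\item Suppose that each tuple is commutative, and that $x'_iR\approx Rx_i$ for an operator $R$ of tame norm. Then $f(x')R\approx Rf(x)$ for every tame $f:\R^M\to\C$.
\item Suppose only that $[x_i,x_j]\approx0$. Then there are an isometry $V$, which is a finite column over $C^*(1,x)$, and real diagonal matrices $\tilde x_i$ of tame norm, such that $\tilde x_iV\approx Vx_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\epsilon>0$ be a negligible bound for the errors in the hypothesis, and put $\tau=\epsilon^{1/4}$. Fix a smooth real function $\theta$ supported in $[-1,1]$ with $\sum_{j\in\Z}\theta(s-j)^2=1$. Let $V_i$ be the isometric column $(\theta(x_i/\tau-j))_j$, and define $V_i'$ in the same way from $x_i'$. We use a common index set, whose size is $1/\tau$ times a tame number.

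If $\|x_i'R-Rx_i\|\leq\epsilon$, then $\|e^{isx_i'}R-Re^{isx_i}\|\leq|s|\epsilon$. By Fourier inversion, each entry of $V_i'R-(R\otimes1)V_i$ has norm $O(\epsilon/\tau)$. Hence
\begin{equation}\label{eq_column}
V_i'R\approx(R\otimes1)V_i.
\end{equation}
Let $V=V_M\cdots V_1$, a column indexed by tuples $(j_1,\ldots,j_M)$, and let $\tilde x_i$ be multiplication by $\tau j_i$. Then $\|\tilde x_iV_i-V_ix_i\|\leq\tau$. In the situation of (2), applying \eqref{eq_column} with $x'=x$ and $R=x_k$ shows that $x_k$ commutes with every $V_i$ up to a negligible error. This proves (2).

In the situation of (1), functional calculus gives $V^*f(\tilde x)V\approx f(x)$, and similarly for $x'$. Applying \eqref{eq_column} to $R$ and to $R^*$, we get
\[
f(x')R\approx V'^*f(\tilde x)V'R\approx V'^*(R\otimes1)f(\tilde x)V\approx RV^*f(\tilde x)V\approx Rf(x).\qedhere
\]
\end{proof}

We apply this lemma to normal elements by taking real and imaginary parts.

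\subsection{Two Combinatorial Lemmas}

\begin{lemma}\label{lem_plane}
For each $n\geq1$ there are $m\leq4n^2$ and disjoint families $\E_1,\ldots,\E_n$ of two-element subsets of $\{1,\ldots,m\}$ with the following property. If $b_1,\ldots,b_n\in B$ are positive and $b=\sum_ab_a$, then
\[
b^{\otimes m}\leq\sum_{a=1}^n\ \sum_{\{i,j\}\in\E_a}b_a^{(i)}b_a^{(j)}\prod_{r\neq i,j}b^{(r)}.
\]
\end{lemma}
\begin{proof}
Choose a prime $p$ with $n<p\leq2n$, put $m=p^2$, and identify $\{1,\ldots,m\}$ with $\mathbb{F}_p^2$. Let $\E_a$ consist of the pairs lying on a line of slope $a$. Every function $\phi:\mathbb{F}_p^2\to\{1,\ldots,n\}$ takes some value $a$ more than $p$ times. As there are only $p$ lines of slope $a$, it takes this value on both points of a member of $\E_a$. So each term of $b^{\otimes m}=\sum_\phi\prod_ib^{(i)}_{\phi(i)}$ occurs in the expansion of the right-hand side, all of whose terms are positive.
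\end{proof}

\begin{lemma}\label{lem_box}
Let $\mathcal{S}$ be a family of $n$ pairs $\{s,s'\}\subset\R$ with $|s-s'|\geq2$. Let $Q,m\geq1$ be integers such that $Qn^m\exp(-2^m/(16Q))<1$. Then there is $\Psi:\R^m\to\R$, with Lipschitz constant at most $m2^mQ$ for the maximum norm, with the following property. For all $S_1,\ldots,S_m\in\mathcal{S}$ and $\nu\in\Z/Q\Z$, some point of $S_1\times\cdots\times S_m$ is mapped to within $1/16$ of $\nu+Q\Z$.
\end{lemma}
\begin{proof}
Take independent random variables $\xi_J$, for $J\in\Z^m$, uniformly distributed in $[0,2^mQ]$, and put $\Psi(s)=\sum_J\xi_J\prod_i\rho_{J_i}(s_i)$. This function has slope at most $2^mQ$ in each variable.

At a given point, some $\xi_J$ has weight at least $2^{-m}$. Conditionally on the other variables, the value of $\Psi$ there is uniform on an interval of length at least $Q$. It therefore lies within $1/16$ of $\nu+Q\Z$ with probability at least $1/(16Q)$. The values at the $2^m$ points of $S_1\times\cdots\times S_m$ depend on disjoint sets of variables. So the property fails with probability at most $Qn^m\exp(-2^m/(16Q))<1$.
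\end{proof}

\section{Main Results}

\subsection{The Model Algebra}
Fix $d\geq0$ and $q\geq2$, and let $N$ be a positive multiple of $q$. The parameter $P$ runs through the multiples of $N$, and implied constants may depend on $d$ and $N$. Put
\[
\lambda=e^{2\pi i/q},\qquad\omega=e^{2\pi i/P}.
\]
Let $B_P$ be the universal unital C*-algebra generated by positive elements $f_{l,j}$, for $0\leq l\leq d$ and $j\in\Z/P\Z$, subject to $f_{l,j}f_{l,k}=0$ for $j\neq k$ and $\sum f_{l,j}=1$. It has an automorphism $\sigma$ with $\sigma(f_{l,j})=f_{l,j+1}$.

Let $\B=\B_P$ be the infinite tensor power of $B_P$, with the diagonal automorphism $\sigma$. We identify $\B^{\otimes m}$ and $\B\otimes B_P$ equivariantly with $\B$, and write $\B^\sigma$ for the fixed point algebra. Finally, put
\[
\F_N=\prod_P\B_P\Big/\bigoplus_P\B_P.
\]
Most of this section is devoted to the following statement. Its essential feature is that the number of elements and the lower bound do not depend on $N$.

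\begin{theorem}\label{thm_model}
There are commuting normal elements $Z_1,\ldots,Z_4\in\F_N$ of norm at most one such that
\[
\sum_{i=1}^4|Z_i|^2\geq\frac1{16}\qquad\text{and}\qquad\|\sigma(Z_i)-\lambda Z_i\|\leq\frac{5\pi}N.
\]
\end{theorem}

\begin{defn}
A \emph{system} is a tuple $\zeta=(\zeta_1,\ldots,\zeta_M)$ in $\B$, with $M$ subpolynomial and $\|\zeta_i\|=O(1)$, such that
\[
\sigma(\zeta_i)=\omega\zeta_i,\qquad[\zeta_i,\zeta_j]\approx0\approx[\zeta_i,\zeta_j^*]\qquad\text{for all }i,j.
\]
Its \emph{remainder} is $\Delta(\zeta)=(1-\sum_i|\zeta_i|^2)_+\in\B^\sigma$. An element $y$ is \emph{$\zeta$-central} if $[y,\zeta_i]\approx0\approx[y,\zeta_i^*]$ for all $i$.
\end{defn}

If $\zeta$ is a system, then so is $2\zeta$. If $m$ is subpolynomial, the elements $\zeta_j^{(i)}$ form a system $\zeta^{[m]}$ in $\B^{\otimes m}$. Functional calculus gives
\begin{equation}\label{eq_ops}
\Delta(2\zeta)=4\left(\Delta(\zeta)-\tfrac34\right)_+,\qquad\Delta(\zeta^{[m]})\leq\Delta(\zeta)^{\otimes m}.
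\end{equation}
The elements $a_l=\sum_jf_{l,j}$ add up to $1$. Comparing $s^k$ with its tangent line at $1/(d+1)$ therefore shows that
\begin{equation}\label{eq_convex}
\sum_{l,j}f_{l,j}^k=\sum_la_l^k\geq(d+1)^{1-k}\qquad(k\geq1).
\end{equation}

\subsection{Cutting Down the Towers}
Call a positive element $b\in\B$ \emph{thin} if $b\precsim\bigoplus_a|x_a|^2$ for logarithmically many square-zero elements $x_a\in\B$. There is no condition on the norms of the $x_a$.

\begin{lemma}\label{lem_cut}
There is a system of length $d+1$ whose remainder is thin.
\end{lemma}
\begin{proof}
Put $z_l=\sqrt{d+1}\sum_j\omega^{-j}f_{l,j}$. Then $\sigma(z_l)=\omega z_l$, $\|z_l\|^2\leq d+1$, and $\sum_l|z_l|^2\geq1$ by \eqref{eq_convex}. Below, $z$ and $z'$ run through the $2d+2$ elements $z_l,z_l^*$. Put
\[
\eta=P^{-\log P},\qquad c=\sum_{z,z'}|[z,z']|^2\in\B^\sigma,\qquad c_0=(c-\eta)_+.
\]
Apply Lemma \ref{lem_dyadic} with $y=z'$ and with $t$ equal to $\eta^{-1}\mathrm{Re}\,z$ or $\eta^{-1}\mathrm{Im}\,z$. This writes $[z,z']$ as an element of norm $O(\eta)$ plus $O(\log^2P)$ square-zero elements. By (C1), $c_0$ is thin.

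Let $\mu=(8C_0^2(d+1)^2)^{-1}$. A Neumann series gives a positive $b\in\B^\sigma$ of norm $O(1)$ with
\begin{equation}\label{eq_resolvent}
b=c_0+\mu\sum_zz^*bz.
\end{equation}
Put $\delta=e^{-2/\eta}$ and $t=\frac12\log(b+\delta)$, so that $\|t\|\leq1/\eta$. Form $z^\flat$ with respect to this $t$. The bound on $e^tz^\flat e^{-t}$ in Lemma \ref{lem_dyadic} gives
\[
z^*bz\leq2C_0^2(d+1)(b+\delta)+2\|b\|\,|z-z^\flat|^2.
\]
Substituting in \eqref{eq_resolvent}, we obtain
\[
b-\delta\leq2c_0+4\mu\|b\|\sum_z|z-z^\flat|^2.
\]
Each $z-z^\flat$ is a sum of $O(\log^2P)$ square-zero elements, so $(b-\delta)_+$ is thin.

Equation \eqref{eq_resolvent} also gives $z^*(b+\delta)z\leq\mu^{-1}(b+\delta)$. Using this for both $z$ and $z^*$, we see that $\|e^{st}ze^{-st}\|\leq\mu^{-1/2}$ when $\mathrm{Re}\,s=\pm1$. The three lines theorem and Cauchy's estimate at $s=0$ now give $\|[t,z]\|\leq\mu^{-1/2}$.

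Fix a smooth compactly supported $\gamma:\R\to[0,1]$ equal to $1$ on $[-1,-1/2]$ and to $0$ on $[-1/4,\infty)$. Let $g=\gamma(\eta t)\in\B^\sigma$. Then $\|[g,z]\|=O(\eta)$, and
\[
gcg\leq\eta+gbg\leq\eta+e^{-1/(2\eta)}.
\]
Hence $[z,z']g\approx0$, and the elements $\zeta_l=z_lg$ form a system. We have $\sum_l|\zeta_l|^2\geq g^2$, and $1-g^2$ is a function of $b$ vanishing on $[0,\delta]$. Therefore $\Delta(\zeta)\precsim1-g^2\precsim(b-\delta)_+$.
\end{proof}

The square-zero elements just found need not be $\zeta$-central or invariant. We replace them by commutators in which one entry has both properties.

\begin{lemma}\label{lem_commutators}
There are a system $\zeta$ and logarithmically many triples $w_a,y_a,r_a\in\B^\sigma$ such that
\[
\Delta(\zeta)\approx\sum_a|[w_a,y_a]r_a|^2\leq1.
\]
Here $w_a$ is a $\zeta$-central self-adjoint contraction, $y_a$ is a contraction, and $\|r_a\|$ is logarithmic.
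\end{lemma}
\begin{proof}
Let $\zeta$ be twice the system of Lemma \ref{lem_cut}, and put $\Delta=\Delta(\zeta)$. By \eqref{eq_ops} and (C2), $\Delta$ is a sum of logarithmically many terms $|r|^2$, where $r\in(|x_0|^2-\delta)_+^{1/2}\B$ for some $\delta>0$ and some square-zero $x_0$. In particular, $\|r\|\leq1$. The element $x=x_0\max(|x_0|^2,\delta)^{-1/2}$ is a square-zero contraction with $x^*xr=r$. Hence $x^*r=0$, and
\begin{equation}\label{eq_r}
r=[x+x^*,x]\,r.
\end{equation}

Let $\xi_1,\ldots,\xi_k$, where $k=2d+2$, be the real and imaginary parts of the entries of $\zeta$, divided by a constant so that they are contractions. Put $u_j=\exp(i\xi_j)$. Let $\epsilon\geq P^{-\log P}$ be a negligible bound for the commutators of the $\xi_j$. Let $S=2^J$ be the least power of two above $\epsilon^{-1/2}$, so that $J$ is logarithmic.

Let $w$ be the average of $u(x+x^*)u^*$ over all $u=u_k^{s_k}\cdots u_1^{s_1}$ with $0\leq s_j<S$. Then $\|[u_j,w]\|=O(S^{-1}+S\epsilon)$. Since $\xi_j$ is a tame function of $u_j$, the element $w$ is $\zeta$-central by Lemma \ref{lem_calculus}.

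This averaging is a composite of $kJ$ maps of the form
\[
y\longmapsto\tfrac12(y+uyu^*)=y+\tfrac12[u,yu^*],\qquad u=u_j^{2^p},\quad0\leq p<J.
\]
Each of these unitaries $u$ is $\zeta$-central, because $S\epsilon$ is negligible. Splitting them into real and imaginary parts, we write $x+x^*-w$ as a sum of $2kJ$ commutators $[w',y']$ of contractions, with $w'$ self-adjoint and $\zeta$-central. Substitute this into \eqref{eq_r}, and use
\[
[[w',y'],x]r=[w',y']xr-x[w',y']r.
\]
We find that $\Delta\leq n\sum_{a=1}^n|[w_a,y_a]r_a|^2$, where $n$ is logarithmic, all entries are contractions, and each $w_a$ is self-adjoint and $\zeta$-central.

To obtain invariance, define contractive maps $\psi_l:\B\to(\B\otimes B_P)^\sigma$ by $\psi_l(y)=\sum_j\sigma^j(y)\otimes f_{l,j}$. As the entries of $\zeta$ are eigenvectors of $\sigma$, each $\psi_l(w_a)$ is $(\zeta\otimes1)$-central. Moreover,
\[
|[\psi_l(w_a),\psi_l(y_a)]\psi_l(r_a)|^2=\sum_j\sigma^j\bigl(|[w_a,y_a]r_a|^2\bigr)\otimes f_{l,j}^6.
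\]
By \eqref{eq_convex} and the invariance of $\Delta$, the sum of these elements over $a$ and $l$ dominates $n^{-1}(d+1)^{-5}\Delta\otimes1$. After renaming, and moving scalars into the $r_a$, we have $\Delta\leq b:=\sum_a|[w_a,y_a]r_a|^2$ with all entries invariant.

Finally, $s=(b+\epsilon)^{-1/2}\Delta^{1/2}$ is an invariant contraction with $s^*bs=\Delta-\epsilon s^*s$. Replacing $r_a$ by $r_as$ completes the proof.
\end{proof}

\subsection{Moving the Remainder into a Tower}
The next step replaces all the $w_a$ by a single element.

\begin{lemma}\label{lem_single}
There are a system $\zeta$ and a $\zeta$-central self-adjoint $t\in\B^\sigma$ of logarithmic norm such that $\Delta(\zeta)\precsim\bigoplus_a|x_a|^2$ in $\B^\sigma$, for logarithmically many elements $x_a$. Each $x_a$ lies in $\rho_j(t)\B^\sigma\rho_k(t)$ for some $j,k$ with $|j-k|\geq8$.
\end{lemma}
\begin{proof}
Take the data of Lemma \ref{lem_commutators}, and apply Lemma \ref{lem_plane} to $b_a=|[w_a,y_a]r_a|^2$. The resulting $m$ is logarithmic, and
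\[
T=\sum_a\sum_{\{i,j\}\in\E_a}w_a^{(i)}w_a^{(j)}
\]
is self-adjoint, invariant and $\zeta^{[m]}$-central. The families $\E_a$ are disjoint, so for $\{i,j\}\in\E_a$,
\[
[[T,y_a^{(i)}],y_a^{(j)}]=[w_a,y_a]^{(i)}[w_a,y_a]^{(j)}.
\]
Expand the outer commutator and use Lemma \ref{lem_plane}, together with $\sum_ab_a\leq1$. This gives
\[
\Delta(\zeta^{[m]})\leq\Delta(\zeta)^{\otimes m}\leq\tfrac14+\sum_\nu|[T,y'_\nu]r'_\nu|^2.
\]
There are logarithmically many terms, all entries are invariant, $\|y'_\nu\|\leq1$, and $\|r'_\nu\|$ is logarithmic.

Choose a logarithmic $L\geq1$ with $2C_0^2L^{-2}\sum_\nu\|r'_\nu\|^2\leq1/2$, and put $t=LT$. Lemma \ref{lem_dyadic} gives $\|[T,(y'_\nu)^\flat]\|\leq C_0/L$. So for some scalar $K$,
\[
\Delta(\zeta^{[m]})-\tfrac34\leq K\sum_\nu\sum_{|j-k|\geq8}|\rho_j(t)[T,y'_\nu]\rho_k(t)r'_\nu|^2.
\]
Only logarithmically many terms are non-zero. By (C1), \eqref{eq_ops} and the relation $|xr|^2\precsim|x|^2$, the system $2\zeta^{[m]}$ is as required.
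\end{proof}

\begin{lemma}\label{lem_pieces}
Let $Q=(d+1)N$. There are a system $\zeta$, a subpolynomial $k$, and pairwise orthogonal $\zeta$-central positive contractions $c_\nu\in\B^\sigma$, for $\nu\in\Z/Q\Z$, such that
\[
\Delta(\zeta)\precsim k\cdot(c_\nu-\tfrac12)_+\quad\text{in }\B^\sigma,\text{ for every }\nu.
\]
\end{lemma}
\begin{proof}
Take the data of Lemma \ref{lem_single}. Put $m=\lceil\log_2\log P\rceil$ and $\Lambda=m2^mQ$, so that $\Lambda$ is logarithmic. Split each $x_a$ into the pieces $\rho_j(16\Lambda t)x_a\rho_{j'}(16\Lambda t)$, of which $O(\Lambda^2)$ are non-zero. After renaming, we have $\Delta(\zeta)\precsim\bigoplus_{a=1}^n|x_a|^2$ with $n$ logarithmic. Now $|x_a|^2$ and $|x_a^*|^2$ are supported in spectral intervals of $t$ of radius $1/(16\Lambda)$, whose centres $s_a$ and $s_a'$ satisfy $|s_a-s_a'|\geq2$.

The number $k=n^m=\exp(O((\log\log P)^2))$ is subpolynomial. Since $2^m\geq\log P$, Lemma \ref{lem_box} applies to the pairs $\{s_a,s_a'\}$ and gives a function $\Psi$. Fix a Lipschitz $Q$-periodic function $\chi:\R\to[0,1]$ which is $1$ within $1/8$ of $Q\Z$, and $0$ at distance at least $1/4$ from $Q\Z$. Put
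\[
c_\nu=\chi\bigl(\Psi(t^{(1)},\ldots,t^{(m)})-\nu\bigr).
\]
These elements are invariant and pairwise orthogonal, and they are $\zeta^{[m]}$-central by Lemma \ref{lem_calculus}.

By \eqref{eq_ops}, $\Delta(\zeta^{[m]})$ is subequivalent to the direct sum of the $k$ elements $|x_{a_1}|^2\otimes\cdots\otimes|x_{a_m}|^2$. Fix one of them, and fix $\nu$. Choose a point of $\prod_i\{s_{a_i},s'_{a_i}\}$ as in Lemma \ref{lem_box}. In each coordinate where this point equals $s'_{a_i}$, replace $|x_{a_i}|^2$ by $|x_{a_i}^*|^2$. The result is an equivalent element, supported where $\Psi$ is within $1/8$ of $\nu+Q\Z$. Thus $c_\nu$ acts as a unit on it, and it is subequivalent to $(c_\nu-\frac12)_+$. So $\zeta^{[m]}$ is the required system.
\end{proof}

We now place the $d+1$ towers of a fresh tensor factor on these orthogonal elements, which turns them into a single tower.

\begin{lemma}\label{lem_tower}
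There are a system $\zeta$, a $\zeta$-central normal contraction $Y$, and subpolynomially many $\sigma^N$-invariant elements $x_a$ such that
\[
\sigma(Y)=\lambda Y,\qquad Y\Delta(\zeta)\approx0,\qquad Yx_a=x_a,\qquad\Delta(\zeta)=\sum_a|x_a|^2,
\]
and $x_a^*\sigma^p(x_b)=0$ for all $a,b$ and $0<p<N$.
\end{lemma}
\begin{proof}
Take the data of Lemma \ref{lem_pieces}, and index the $c_\nu$ as $c_{l,r}$ with $0\leq l\leq d$ and $r\in\Z/N\Z$. Put $\kappa=1/(2d+2)$. For $p\in\Z/N\Z$ and $j\in\Z/P\Z$, define elements of $\B\otimes B_P$ by
\[
e_{p,j}=\frac6\kappa\sum_lc_{l,p-j}\otimes f_{l,j},\qquad e_p=\sum_je_{p,j},\qquad e=\sum_pe_p.
\]
The $e_{p,j}$ are pairwise orthogonal and $(\zeta\otimes1)$-central, and $\sigma(e_{p,j})=e_{p+1,j+1}$. Adjoining the normal element $\sum_{p,j}\omega^{-j}e_{p,j}$, whose modulus is $e$, to $\zeta\otimes1$ therefore gives a system $\zeta'$. By (C1), $\Delta(\zeta')\precsim\Delta(\zeta)\otimes1$.

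The elements $F_{l,r}=\sum_{j\equiv r\ (\mathrm{mod}\ N)}f_{l,j}$ are $\sigma^N$-invariant, and
\[
\sum_{l,r}(F_{l,r}-\kappa)_+=\sum_l(a_l-\kappa)_+\geq\tfrac12.
\]
Also, $e_0$ is the orthogonal sum of the elements $(6/\kappa)c_{l,-r}\otimes F_{l,r}$. So in the fixed point algebra of $\sigma^N$,
\[
\Delta(\zeta)\otimes1\precsim\bigoplus_{l,r}k\cdot\bigl((c_{l,-r}-\tfrac12)_+\otimes(F_{l,r}-\kappa)_+\bigr)\precsim k\cdot(e_0-3)_+.
\]
Our system is $2\zeta'$. By \eqref{eq_ops} and (C2), its remainder $\Delta$ equals $\sum_{a=1}^k|x_a|^2$, with $\sigma^N$-invariant elements $x_a$ in the closed right ideal generated by $(e_0-3)_+$.

Let $\phi:[0,\infty)\to[0,1]$ be Lipschitz, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Put $Y=\sum_p\lambda^{-p}\phi(e_p)$, which makes sense because $q$ divides $N$. It is $\zeta'$-central by Lemma \ref{lem_calculus}. All the other assertions, except $Y\Delta\approx0$, follow from the orthogonality of the $e_p$ and the relation $\sigma(e_p)=e_{p+1}$.

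For the remaining one, write $\Delta=(1-R)_+$, where $R=\sum_i|2\zeta'_i|^2\geq4e^2$. Put $y=\phi(e)\Delta$, so that $y\approx\Delta\phi(e)$ by Lemma \ref{lem_calculus}. Then
\[
|Y\Delta|^2=|y|^2\leq y^*(R-1)y\approx-\phi(e)\Delta^3\phi(e)\leq0.\qedhere
\]
\end{proof}

A second use of Lemma \ref{lem_plane} replaces the $x_a$ by one element.

\begin{prop}\label{prop_move}
There are a system $\zeta$, a $\zeta$-central normal contraction $Y$, a $\sigma^N$-invariant contraction $v$, and a negligible $\epsilon>0$ such that
\[
\sigma(Y)=\lambda Y,\qquad Y\Delta(\zeta)\approx0,\qquad Yv\approx v,\qquad\Delta(\zeta)\leq2|v|^2+\epsilon,
\]
and $v^*\sigma^p(v)\approx0$ for $0<p<N$.
\end{prop}
\begin{proof}
Take the data of Lemma \ref{lem_tower}, and write $Y_0$ for its normal element and $\Delta$ for its remainder. Normality gives $\Delta Y_0\approx0$. Since $Y_0x_a=x_a$ and $\Delta$ is invariant, it follows that
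\begin{equation}\label{eq_orth}
\Delta^{1/2}\sigma^p(x_a)\approx0\quad\text{for all }a\text{ and }p.
\end{equation}
Apply Lemma \ref{lem_plane} to $b_a=|x_a|^2$. The resulting $m$ is subpolynomial. Put
\[
u=\sum_a\sum_{\{i,j\}\in\E_a}x_a^{(i)}x_a^{(j)}\prod_{r\neq i,j}(\Delta^{(r)})^{1/2}.
\]
Distinct terms belong to distinct pairs $\{i,j\}$. Hence, by \eqref{eq_orth}, every cross term in $u^*\sigma^p(u)$ has a negligible tensor factor. For $0<p<N$ the diagonal terms vanish, so $u^*\sigma^p(u)\approx0$. For $p=0$, Lemma \ref{lem_plane} gives
\[
\Delta(\zeta^{[m]})\leq\Delta^{\otimes m}\leq|u|^2+\epsilon/2
\]
with $\epsilon$ negligible. Put $v=u(1+|u|^2)^{-1/2}$. Operator monotonicity of $s\mapsto s/(1+s)$ gives $\Delta(\zeta^{[m]})\leq2|v|^2+\epsilon$.

The normal element $\Sigma=\sum_iY_0^{(i)}$ satisfies $\Sigma u\approx2u$ and $\Sigma\Delta^{\otimes m}\approx0$, and hence $\Sigma\Delta(\zeta^{[m]})\approx0$. Put $Y=\Sigma\max(1,|\Sigma|)^{-1}$. Then $\sigma(Y)=\lambda Y$ and $Y\Delta(\zeta^{[m]})\approx0$. By Lemma \ref{lem_calculus}, $Y$ is $\zeta^{[m]}$-central and $Yu\approx u$. So $\zeta^{[m]}$, $Y$ and $v$ are as required.
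\end{proof}

\subsection{Merging the Towers}
The length of our system grows with $P$. The following commutative construction reduces it to two.

\begin{lemma}\label{lem_merge}
If $M$ is subpolynomial, there is a tame map $g:\C^M\to\C^2$ such that, in the Euclidean norms,
\[
|g(z)|=\min(1,|z|)\qquad\text{and}\qquad\lim_{P\to\infty}\ \sup_z|g(\omega z)-\lambda g(z)|=0.
\]
\end{lemma}
\begin{proof}
It is enough to define $g$ on the unit sphere and extend it radially. On the sphere, put
\[
\varphi(z)=4M\sum_{k=1}^M|z_k|\,\mathrm{Re}\bigl((z_k/|z_k|)^k\bigr),
\]
where a term is zero if $z_k=0$. This function has Lipschitz constant $O(M^3)$, so $\varphi(\omega z)-\varphi(z)\to0$ uniformly.

Let $P>2M$. On each orbit $\{\omega^jz\}$, the mean of $\varphi$ is $0$ and the mean of $\varphi^2$ is $8M^2$. Since $|\varphi|\leq4M^2$, the mean of $|\varphi|$ is at least $2$. So each orbit contains a point with $\varphi\geq1$ and a point with $\varphi\leq-1$.

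Fix a Lipschitz $\kappa:\R\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. The functions
\[
t_\pm(z)=\sum_{n=1}^P\prod_{j=1}^n\kappa\bigl(\pm\varphi(\omega^{-j}z)\bigr)
\]
are tame, and their terms with $n=P$ vanish. Hence $t_\pm(\omega z)=\kappa(\pm\varphi(z))(1+t_\pm(z))$. In particular, $t_\pm(\omega z)=t_\pm(z)+1$ wherever $\pm\varphi(z)\leq1/2$.

Fix Lipschitz functions $\beta_\pm:\R\to[0,1]$ with $\beta_+^2+\beta_-^2=1$ and $\beta_\pm(s)=0$ for $\pm s\geq1/2$. Put $g_\pm=\beta_\pm(\varphi)\exp(2\pi it_\pm/q)$. Then
\[
|g_\pm(\omega z)-\lambda g_\pm(z)|\leq|\beta_\pm(\varphi(\omega z))-\beta_\pm(\varphi(z))|,
\]
so $g=(g_+,g_-)$ has the required properties.
\end{proof}

\begin{cor}\label{cor_limit}
The algebra $\F_N$ contains commuting normal contractions $\Delta,X_1,X_2,Y$, with $\Delta\geq0$, and a $\sigma^N$-invariant element $v$, such that
\begin{gather*}
\sigma(\Delta)=\Delta,\qquad\sigma(X_i)=\lambda X_i,\qquad\sigma(Y)=\lambda Y,\qquad|X_1|^2+|X_2|^2=1-\Delta,\\
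Y\Delta=0,\qquad Yv=v,\qquad\Delta\leq2|v|^2,\qquad v^*\sigma^p(v)=0\quad(0<p<N).
\end{gather*}
\end{cor}
\begin{proof}
Take $\zeta,Y,v$ from Proposition \ref{prop_move}. Lemma \ref{lem_calculus}(2) gives an isometry $V$ and a diagonal tuple $\tilde\zeta$ with $\tilde\zeta_iV\approx V\zeta_i$, and likewise for the adjoints. For tame $f:\C^M\to\C$, put $\Phi(f)=V^*f(\tilde\zeta)V\in\B$. Four applications of Lemma \ref{lem_calculus}(1) give the following.
\begin{itemize}
\item With $R=VV^*$, we get $\Phi(ff')\approx\Phi(f)\Phi(f')$.
\item With $R=VYV^*$, we get $[\Phi(f),Y]\approx0$.
\item With $R=\sigma(V)V^*$, which satisfies $\tilde\zeta_iR\approx R\,\omega\tilde\zeta_i$, we get $\sigma(\Phi(f))\approx\Phi(f(\omega\,\cdot))$.
\item With $R=V$ and the operators $\sum|\tilde\zeta_i|^2$ and $\sum|\zeta_i|^2$, we get $\Phi((1-|z|^2)_+)\approx\Delta(\zeta)$.
\end{itemize}
Now take the classes in $\F_N$ of $\Delta(\zeta)$, $\Phi(g_+)$, $\Phi(g_-)$, $Y$ and $v$, where $g=(g_+,g_-)$ is the map of Lemma \ref{lem_merge}.
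\end{proof}

\subsection{Absorbing the Remainder}

\begin{proof}[Proof of Theorem \ref{thm_model}]
We use the elements of Corollary \ref{cor_limit}. Put $s=(\Delta-\frac14)_+$. By (C2) in the fixed point algebra of $\sigma^N$, there is a $\sigma^N$-invariant $r$ with $|vr|^2=s$. Let $I=\Z/N\Z\sqcup\{\infty\}$, and put $w_p=\sigma^p(vr)$ for $p\in\Z/N\Z$ and $w_\infty=s^{1/2}$. Since $\Delta v=\Delta Yv=0$, we have
\[
w_\iota^*w_{\iota'}=\delta_{\iota\iota'}s,\qquad Yw_p=\lambda^{-p}w_p,\qquad Yw_\infty=0.
\]
Let $E_{\iota\iota'}$ be the matrix units of $M_I\cong M_{N+1}$. The first relation gives a $*$-homomorphism
\[
\theta:M_I\otimes\overline{s\F_Ns}\to\F_N,\qquad\theta(E_{\iota\iota'}\otimes s^{1/2}xs^{1/2})=w_\iota xw_{\iota'}^*.
\]
It satisfies $\theta(E_{\infty\infty}\otimes x)=x$ and $\sigma\circ\theta=\theta\circ(\Ad U\otimes\sigma)$. Here $U$ is the permutation matrix which shifts $\Z/N\Z$ and fixes $\infty$.

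The eigenvalues of $U$, with multiplicity, are $e^{2\pi ij/N}$ for $0\leq j\leq N$. Replacing them by $e^{2\pi ij/(N+1)}$ gives a unitary $U'$ with $\|U-U'\|\leq2\pi/N$. A suitable power $W$ of the cyclic shift of the eigenbasis satisfies $U'WU'^*=\lambda'W$ with $|\lambda-\lambda'|\leq\pi/N$. Thus $\|UWU^*-\lambda W\|\leq5\pi/N$.

Put $E=1-E_{\infty\infty}$, $\beta=\min(1,4s)$ and $\gamma=(\Delta-\frac12)_+$, so that $\beta\gamma=\gamma$. Put $b=\theta(E\otimes\beta)$ and $X_i'=(1-|Y|)X_i$. Define
\begin{align*}
Z_i&=X_i'+\theta(E\otimes\beta X_i)\quad(i=1,2),\\
Z_3&=Y(1-b),\\
Z_4&=\theta(W\otimes\gamma).
\end{align*}
Then $\sigma(Z_i)=\lambda Z_i$ for $i\leq3$, and $\|\sigma(Z_4)-\lambda Z_4\|\leq5\pi/N$.

Let $C=C^*(1,\Delta,Y,X_1',X_2')$, and let $J$ be the ideal of $C$ generated by $s$. Note that $\beta X_i=\beta X_i'\in J$. For $p\in\Z/N\Z$, the elements $\Delta$, $X_i'$ and $X_i'^*$ annihilate $w_p$, so every element of $C$ multiplies $w_p$ by a scalar. Hence $C$ and the algebras $\theta(E_{pp}\otimes J)$ generate a commutative C*-algebra $C_1$. It contains $Z_1,Z_2,Z_3$. These are contractions, since the two summands of $Z_1$ and of $Z_2$ are orthogonal.

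The element $Z_4$ is a normal contraction, and for $i=1,2$ we have
\[
Z_iZ_4=\theta(E_{\infty\infty}W\otimes X_i\gamma)+\theta(EW\otimes X_i\gamma)=\theta(W\otimes X_i\gamma)=Z_4Z_i.
\]
Also $Z_3Z_4=Y\theta(E_{\infty\infty}W\otimes\gamma)=0$, and similarly $Z_4Z_3=0$. So all four elements commute.

It remains to bound the following element of $C_1$ from below:
\[
\sum_i|Z_i|^2=(1-|Y|)^2(1-\Delta)+|Y|^2(1-b)^2+\gamma^2+\theta\bigl(E\otimes(\beta^2(1-\Delta)+\gamma^2)\bigr).
\]
Evaluate it at a character of $C_1$. Suppose first that $b\leq1/2$ there. If $|Y|\geq1/2$, the second term is at least $1/16$. If $\Delta\geq3/4$, the third term is. Otherwise the first term is.

Suppose instead that $b>1/2$. Composing the character with $x\mapsto\theta(E\otimes x)$ on $C^*(s)$ gives evaluation at a point of the spectrum of $\Delta$ where $\beta>1/2$. At such a point, $\beta^2(1-\Delta)\geq1/16$ if $\Delta\leq3/4$, and $\gamma^2\geq1/16$ otherwise. So the last term is at least $1/16$.
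\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
We prove a relative statement, which will also serve for poly-$\Z$ groups.

\begin{prop}\label{prop_relative}
Let $\alpha$ be an action of a finitely generated, residually finite group $G$ on $A$, and let $\pi:G\to\Z$ be a surjective homomorphism. If $\dr(\alpha)<\infty$, then $\drc(\alpha,\pi^{-1}(q\Z))\leq7$ for every $q\geq2$.
\end{prop}
\begin{proof}
Put $d=\dr(\alpha)$. For each $N$, divide the tuple of Theorem \ref{thm_model} by $(\sum|Z_i|^2)^{1/2}$. This gives a unital $*$-homomorphism $\varphi_N:C(S^7)\to\F_N$. The bounds in that theorem are uniform in $N$, so
\[
\lim_{N\to\infty}\|\sigma(\varphi_N(f))-\varphi_N(f(\lambda\,\cdot))\|=0
\]
for the coordinate functions, and hence for every $f\in C(S^7)$.

For rotation by $\lambda$, the algebra $C(S^1)$ has a $\Z/q\Z$-partition with two towers. It consists of the tent functions centred at the $2q$th roots of unity. As $f$ runs through these functions and $1\leq i\leq4$, the functions $|z_i|^2f(z_i/|z_i|)$ form a $\Z/q\Z$-partition of $C(S^7)$ with eight towers.

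Apply $\varphi_N$ to this partition, and lift the result to sequences of positive contractions. Choosing first $N$ and then $P$ large, we see that the relations of a commuting $\Z/q\Z$-partition with eight towers hold in some $\B_P$ up to any prescribed error.

By (R2), each $F(D,A)$ contains a sequence of $G/\pi^{-1}(P\Z)$-partitions with $d+1$ towers, any two of which commute with each other. They define a unital $*$-homomorphism $\B_P\to F(D,A)$, which is equivariant when $g\in G$ acts on $\B_P$ by $\sigma^{\pi(g)}$. The result now follows from (R1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $\dr(\alpha)<\infty$, then $\drc(\alpha)\leq7$ by Proposition \ref{prop_relative}. Hence $\drc(\alpha)\leq2$ by Theorem \ref{thm_vai}. We always have $\dr\leq\drc$, and the two vanish together because a single tower is commutative. This leaves the five listed pairs.

By \cite[Section 4]{Vai}, the pairs $(0,0)$, $(1,1)$ and $(2,2)$ occur on commutative algebras, and $(1,2)$ occurs on the Jiang--Su algebra. The identity of $\C$ gives $(+\infty,+\infty)$.
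\end{proof}

Consequently, commutativity can be dropped from every theorem about automorphisms whose hypothesis is $\drc<\infty$. For example, the following is proved under that hypothesis in \cite[Section 10]{SWZ}.

\begin{cor}
Let $\mathcal{D}$ be a strongly self-absorbing C*-algebra, and let $A$ be separable and $\mathcal{D}$-stable. If $\alpha\in\Aut(A)$ has $\dr(\alpha)<\infty$, then $A\rtimes_\alpha\Z$ is $\mathcal{D}$-stable.
\end{cor}

\section{Values for Poly-$\Z$ Actions}

\subsection{The Upper Bound}

\begin{proof}[Proof of Theorem \ref{thm_poly}(1)]
By Theorem \ref{thm_vai} and the remark after it, it suffices to show that $\drc(\alpha)<\infty$. We use induction on $h$, starting from the trivial group. Write $G=G_1\rtimes\langle\tau\rangle$, where $G_1$ is poly-$\Z$ of Hirsch length $h-1$, and let $\pi:G\to\Z$ be the quotient map, with $\pi(\tau)=1$.

Since $G_1$ is finitely generated, its characteristic subgroups $K$ of finite index are cofinal. For such $K$, the $G_1$-sets $G/K\langle\tau\rangle$ and $G_1/K$ are isomorphic. So $\dr(\alpha|_{G_1})<\infty$, and $r=\drc(\alpha|_{G_1})$ is finite by induction.

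Fix $H<G$ of finite index, put $X=G/H$, and fix a separable invariant $D\subset A$ and $q\geq1$. By Proposition \ref{prop_relative}, $F(D,A)$ contains a commuting $\Z/2q\Z$-partition $(f_{l,j})$ with eight towers, on which $G$ acts through $\pi$.

Regard $X$ as a $G_1$-set. Taking a partition for one orbit and extending it by zero gives commuting $X$-partitions for $G_1$ with $r+1$ towers. Using (R2), choose one such partition $(b^{l,i}_{k,x})_{k,x}$ for each $0\leq l\leq7$ and $i\in\{0,1\}$ in turn. We require each to commute with the $f_{l,j}$ and with all $G$-translates of the partitions chosen before it. Put
\[
g^{l,i}_{k,x}=\sum_{j\in\Z}\rho_i(j/q)\,f_{l,j}\,\alpha_\tau^j\bigl(b^{l,i}_{k,\tau^{-j}x}\bigr).
\]

The indices $j$ that contribute are distinct modulo $2q$, so this is an orthogonal sum of positive contractions. It follows that all the elements $g^{l,i}_{k,x}$ commute, and that for fixed $l,i,k$ they are pairwise orthogonal in $x$. Their total sum is $1$, because the weights $\rho_0(j/q)$ and $\rho_1(j/q)$ add up to $1$ over each residue class modulo $2q$.

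These elements are exactly $G_1$-equivariant, since $G_1$ is normal and fixes the $f_{l,j}$. Shifting $j$ by one gives
\[
\|\alpha_\tau(g^{l,i}_{k,x})-g^{l,i}_{k,\tau x}\|\leq1/q.
\]
As $q$ is arbitrary, (R1) gives $\drc(\alpha)\leq16(r+1)-1$.
\end{proof}

\subsection{Commutative C*-Algebras}
Write $E_m(S)$ for the join of $m$ copies of a compact space $S$. The trivial action on $\C$ has infinite Rokhlin dimension, so the next result completes the proof of Theorem \ref{thm_poly}. The case $G=\Z$ is due to Vaidyanathan \cite[Section 4]{Vai}.

\begin{theorem}
Let $G$ be poly-$\Z$ of Hirsch length $h\geq1$, and let $0\leq d\leq h+1$. Then the action of $G$ on $C(E_{d+1}(\G))$ has $\dr=\drc=d$.
\end{theorem}
\begin{proof}
The two dimensions agree on commutative algebras; call their common value $\delta_d$. Clearly $\delta_0=0$. Also $\delta_{d+1}\leq\delta_d+1$: multiply the towers on $E_{d+1}(\G)$ and the tower on $\G$ by the two coordinates of the join. It is therefore enough to rule out $\delta_{h+1}\leq h$.

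By \cite[Theorem 4.28]{Rag}, some subgroup $G_0$ of finite index in $G$ is a cocompact lattice in a simply connected solvable Lie group $L$. Then $M=G_0\backslash L$ is a closed, oriented, aspherical manifold of dimension $h$. Give $L$ a left invariant metric.

Poly-$\Z$ groups are good in Serre's sense \cite[Section I.2.6]{Ser}: their cohomology with finite coefficients agrees with that of their profinite completions. So the non-zero class of $H^h(G_0,\Z/2\Z)=H^h(M,\Z/2\Z)$ is inflated from a class $\xi\in H^h(\Gamma,\Z/2\Z)$. Here $\Gamma=G_0/H$, and $H\subset G_0$ may be taken normal and of finite index in $G$.

Realize $Y=E_{h+1}(G/H)$ in $\mathcal{V}=\R^{(h+1)|G/H|}$ by barycentric coordinates, so that $G$ acts by permuting the coordinates. Choose an invariant open neighbourhood $U$ of $Y$ which retracts equivariantly onto $Y$. The group $\Gamma$ acts freely on both spaces. Since $Y/\Gamma$ has dimension $h$, the pullback of $\xi$ to $Y/\Gamma$ lifts to an integral class. Let $u\in H^h(U/\Gamma,\Z)$ be the pullback of this lift by the retraction, and let $\Omega$ be a closed form representing $u$ over $\R$.

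Fix a smooth compactly supported $\phi:L\to[0,1]$ with $\sum_{g\in G_0}\phi(g^{-1}p)=1$. Fix a compact set $L_0\subset L$ whose translates cover $L$, and let $S$ be the finite set of $g\in G_0$ for which $g\cdot\mathrm{supp}(\phi)$ meets $L_0$.

Suppose that $\delta_{h+1}\leq h$, and let $\epsilon>0$. Lifting a $G/H$-partition gives a continuous map $f:E_{h+2}(\G)\to\mathcal{V}$ whose image lies within $\epsilon$ of $Y$, and which satisfies
\[
|gf(g^{-1}x)-f(x)|<\epsilon\qquad(g\in S).
\]
After a small perturbation, $f$ factors through $X=E_{h+2}(G/K)$ for some $K\subset H$ which is normal and of finite index in $G$. The space $X$ is $h$-connected. Define a $G_0$-equivariant map by
\[
F:X\times L\to\mathcal{V},\qquad F(x,p)=\sum_{g\in G_0}\phi(g^{-1}p)\,gf(g^{-1}x).
\]
For $p\in L_0$, the point $F(x,p)$ lies within $2\epsilon$ of $Y$, and the derivative of $F$ in $p$ has norm $O(\epsilon)$. The implied constant does not depend on $f$ or $K$. By equivariance, both statements hold for all $p$. So for small $\epsilon$, the map $F$ takes values in a fixed compact subset of $U$.

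Since $X$ is $h$-connected and $\dim M=h$, there is a $G_0$-map $s:L\to X$. The map $p\mapsto F(s(p),p)$ is $G_0$-equivariant, and descends to a map $M\to U/\Gamma$. By the choice of $\xi$, the pullback of $u$ takes an odd value on $[M]$. Its value $n$ on the fundamental class of the cover $M_K=K\backslash L$ therefore satisfies $|n|\geq[G_0:K]$.

On the other hand, $K$ acts trivially on $X$ and on $U$. So $s$ and $F$ descend to maps $M_K\to X$ and $X\times M_K\to U$. The first is homotopic to a constant $x_0$, because $X$ is $h$-connected. Hence
\[
|n|=\Bigl|\int_{M_K}F(x_0,\cdot)^*\Omega\Bigr|=O(\epsilon^h)\,\mathrm{vol}(M_K)=O(\epsilon^h)\,[G_0:K].
\]
For small $\epsilon$, this is a contradiction.
\end{proof}

\subsection*{AI Declaration} This article was written by an AI system.

\end{document}
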